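# Microscopic Hydrodynamics of Quantum Vortices on Closed Surfaces of Any Genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive vortex fluid equations from the point-vortex model on a closed orientable surface of arbitrary genus and curvature, with error estimates in the vortex number. The derivation applies to ensembles with short-range, locally isotropic correlations, which we construct for any smooth positive vortex densities. It confirms the anomalous vortex currents and the leading curvature anomaly previously obtained by minimal coupling at genus zero. It also corrects the dynamical equation: in the instantaneous rate of change of the charge current, the odd viscous stress has half of its accepted coefficient. The difference is an elastic response with Tkachenko's shear modulus. The uncorrected equations have stationary flows on every closed surface, but only rigid rotations and translations are free of the elastic acceleration. We give these flows in closed form for non-constant Gaussian curvature.

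## I. Introduction

A superfluid film responds to the shape of its substrate through its vortices [1], and shell-shaped atomic gases are bringing this problem within experimental reach [2]. The motion of a few vortices is well understood on the torus [3] and at higher genus, where vortices couple to the flow around the handles [4,5]. Recent studies address pairs and clusters in curved or compact geometries [6].

Many vortices form a fluid of their own. Wiegmann and Abanov [7] found that a planar chiral vortex fluid has an odd viscosity, and Yu and Bradley [8] extended the theory to vortices of both signs. Bogatskiy [9] treated the chiral fluid on closed surfaces of any genus. Xiong and Yu [10] obtained the binary theory at genus zero by minimal coupling. They found a source term proportional to Gaussian curvature, the *curvature anomaly*, and a stationary flow on the round sphere. They left open the problem of analytic solutions for non-constant curvature.

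These theories assume that identities valid for sums of delta functions keep their form for smooth densities. The assumption is not automatic, because the anomalous terms are of the same order as the effects of correlations between vortices. To our knowledge it has not been checked with error control, even on a plane.

In this paper we average the point-vortex equations directly, on any closed orientable surface and with quantized circulation around its handles. We prove the anomalous current relations for a class of *screened* ensembles, and we show that this class realizes all smooth positive densities. We then compute the mean rate of change of the charge current, Eq. (19), which is our main result. It contains the curvature anomaly, but its odd viscous stress is half of that predicted by the closure of Refs. [7–10]. Finally, we construct stationary flows for non-constant curvature and determine which of them survive the correction. The estimates hold at any instant at which the ensemble is screened. They are not a convergence theorem over finite times.

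## II. Quantum vortices and vortex fluids on a plane

Consider $N=N_++N_-$ vortices at points $x_i$, with circulations $\kappa\sigma_i$, $\sigma_i=\pm1$, and velocities $v_i$. The microscopic number and charge currents are
$$\hat J_n=\sum_i v_i\,\delta_{x_i},\qquad \hat J_c=\sum_i\sigma_i v_i\,\delta_{x_i}.$$
Let $\rho_\pm$ be the mean densities of the two species, $\rho=\rho_++\rho_-$, and $\sigma=\rho_+-\rho_-$. Let $u$ be the mean superfluid velocity and $\omega$ its vorticity. A star denotes clockwise rotation by a right angle, $a^{*\alpha}=\epsilon^\alpha{}_\beta a^\beta$.

The planar theory [7,8] rests on the relations
$$J_n\equiv\rho v=\rho u-\eta\nabla^*\sigma,\qquad J_c=\sigma u-\eta\nabla^*\rho,\qquad \eta=\frac{\kappa}{8\pi}. \tag{1}$$
Its dynamical equation, in the covariant form of Ref. [10], is
$$\partial_t(\rho v^\alpha)+\nabla_\beta T^{\alpha\beta}+\rho\nabla^\alpha p=\eta K\Big(\eta\frac{\sigma}{\rho}\nabla^\alpha\sigma-2\sigma v^{*\alpha}\Big). \tag{2}$$
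Here $p$ is the Euler pressure, $K$ is the Gaussian curvature, and
$$T^{\alpha\beta}=\rho v^\alpha v^\beta+\eta^2\sigma\nabla^\beta(\rho^{-1}\nabla^\alpha\sigma)+8\pi\eta^2\sigma^2g^{\alpha\beta}+\sigma\tau^{\alpha\beta}.$$
For a vector field $X$, let $S_X$ be the traceless symmetric part of $\nabla X$. The odd viscous tensor is $\tau^{\alpha\beta}=-2\eta\,\epsilon^\alpha{}_\gamma S_v^{\gamma\beta}$.

We keep $\kappa$ and the geometry fixed and let $N\to\infty$, so that $\rho$, $\sigma$ and $u$ are of order $N$. The anomalous terms in Eq. (1) are then of order $N$. The odd stress and the leading curvature anomaly in Eq. (2) are of order $N^2$. These are the orders we must resolve. Errors in equations for currents are understood after integration against a fixed smooth vector field.

## III. Vortex fluids on closed surfaces of any genus

### A. Point vortices

Let the surface be smooth, connected, closed and oriented, with area $A$, genus $\mathsf g$ and distance $d$. All integrals use the area measure. The Green's function satisfies $-\Delta G=\delta-1/A$, and the Robin function is $R(x)=\lim_{y\to x}[G+(2\pi)^{-1}\log d]$. Put $B(x,y)=\nabla_x^*G(x,y)$. The velocities are [4,5]
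$$\hat u=\kappa\sum_j\sigma_jB(\cdot,x_j)+\hat\gamma,\qquad v_i=\kappa\sum_{j\ne i}\sigma_jB(x_i,x_j)+\frac\kappa2\sigma_i\nabla^*R(x_i)+\hat\gamma(x_i). \tag{3}$$
The harmonic flow is $\hat\gamma=\sum_{m=1}^{2\mathsf g}\hat\gamma_m\alpha_m$, where the $\alpha_m$ are orthonormal harmonic vector fields.

A neutral superfluid has $\bar\sigma\equiv(N_+-N_-)/A=0$. We also allow $\bar\sigma\neq0$, which describes a charged film in a uniform magnetic field and includes the chiral fluid.

For a smooth vector field $X$, define
$$F_X=\int X^*\cdot\hat J_c,\qquad U_X=\int X\cdot\hat u.$$
The phase-slip law reads
$$\dot U_X=-\kappa F_X\qquad\text{if }\nabla\cdot X=0. \tag{4}$$
For $X=\nabla^*\varphi$ this is an identity. For $X=\alpha_m$ it is the equation of motion of $\hat\gamma_m$, which keeps the circulations around the handles quantized. At given vortex positions, quantization restricts $\hat\gamma$ to a translate of a fixed lattice.

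Suppose Eq. (1) held at all times. Then Eq. (4) and continuity would give
$$\partial_tu+u\cdot\nabla u+\nabla p=\kappa\bar\sigma u^*,\qquad(\partial_t+u\cdot\nabla)\rho_\pm=0. \tag{5}$$
We call Eqs. (1) and (5) the *Euler closure* and write $\partial_t^E$ for its time derivative. For $\bar\sigma=0$, Eq. (2) follows from the closure by local algebra [10], so this implication holds at every genus.

### B. Screened ensembles

Fix $N_\pm$. Let $\rho^{(m)}_{a_1\dots a_m}$ be the density of ordered $m$-tuples of distinct vortices with signs $a_1,\dots,a_m$, and let $c_{a_1\dots a_m}$ be its connected part. We call a sequence of ensembles *screened* if the following hold uniformly in $N$.

- **(S1) Smooth mean fields.** The densities $\rho_\pm/N$ are bounded together with each of their derivatives. Also $\gamma=\langle\hat\gamma\rangle=O(N)$ and $|\hat\gamma-\gamma|\le C$.
- **(S2) Short range.** For $m=2,3,4$ and every $\nu$, $|c_{a_1\dots a_m}|\le C_\nu N^m(1+\sqrt N D)^{-\nu}$, where $D$ is the diameter of the $m$ points.
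- **(S3) Local isotropy.** For $m=2,3$, rotating the other points together about the first, in a normal coordinate disc of fixed radius, changes $c_{a_1\dots a_m}$ by at most $N^{-1/2}$ times a bound of the form (S2).
- **(S4) Repulsion of like vortices.** $\rho^{(2)}_{aa}(x,y)\le CN^{5/2}d(x,y)$.

Because $N_\pm$ are fixed, we have the sum rule
$$\int c_{ab}(x,y)\,dy=-\delta_{ab}\rho_a(x). \tag{6}$$
By (S2) it is saturated within a few intervortex spacings, which explains the name.

Screened ensembles exist for any smooth densities $n_\pm>0$ of unit integral, with both $N_\pm$ of order $N$ or with $N_-=0$. We use the determinantal processes of Ref. [11]. For $n=n_a$, take a holomorphic line bundle $L$ of degree one with Chern form $n\,dA$. Give the holomorphic sections of $L^q$ the norm $\int|s|^2e^{-\chi}n$, with $\chi$ smooth. For large $q$ they form a space of dimension $N_a=q+1-\mathsf g$. Its reproducing kernel $P$ defines a process of $N_a$ points with correlation functions $\det P(x_i,x_j)$ relative to $n\,dA$.

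We need three known facts about $P$ (Ref. [12], Proposition 4.1 and Theorem 4.18′; Ref. [13], Secs. 4.1 and 4.2).

1. $P=O(q^{-\infty})$ at any fixed distance from the diagonal.
2. In normal coordinates of the metric $\tilde g=ng$ and in radial gauge, up to $O(q^{-\infty})$,
$$P(z,z')=q\,e^{-\frac{\pi q}{2}(|z|^2+|z'|^2-2z\bar z')}+O\!\Big(q^{1/2}(1+\sqrt q|z|+\sqrt q|z'|)^Me^{-C\sqrt q|z-z'|}\Big)$$
for some $M$ and $C>0$. This may be differentiated, at the cost of a factor $\sqrt q$ per derivative.
3. $P(x,x)=q+(\tilde K+\tilde\Delta\chi)/4\pi+O(1/q)$, with all derivatives.

The Gauss–Bonnet theorem allows us to solve $\tilde\Delta\chi=4\pi(1-\mathsf g)-\tilde K$. Fact 3 then gives
$$\rho_a=N_an_a+O(1/N). \tag{7}$$
The connected functions are sums of cyclic products $\pm P(x_1,x_2)\cdots P(x_m,x_1)$, so facts 1 and 2 give (S2). The Gaussian in fact 2 is invariant under joint rotations. The normal coordinates of $g$ and $\tilde g$ differ by a dilation and by quadratic terms, which change its exponent by $O(q|z|^3+q|z'|^3)$. This gives (S3). The pair density vanishes on the diagonal and has gradient $O(N^{5/2})$, which gives (S4).

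We take the two species independent. Any prescribed $\gamma=O(N)$ is a convex combination of the corners of the cell of allowed values that contains it. Choosing $\hat\gamma$ among these corners with the corresponding probabilities completes (S1).

### C. Local averages and fluctuations

Call a kernel $k(x,y)$ *regular* if it is smooth off the diagonal and smooth in $(x,r,\theta)$ up to $r=0$, where $(r,\theta)$ are polar coordinates of $y$ about $x$. Let $[k](x)$ be its angular mean at $r=0$. Then
$$\iint k\,c_{ab}=-\delta_{ab}\int\rho_a[k]+O(N^{1/2}). \tag{8}$$
To see this, write $k=[k]+k_0(x,\theta)+O(r)$, where $k_0$ has zero mean. The first term gives the main term by Eq. (6). The second contributes $O(N^{1/2})$ by (S3), and the third does so by (S2).

For smooth $\varphi$ and bounded $k$ we also have
$$\operatorname{Var}\sum_{\sigma_i=a}\varphi(x_i)=O(1),\qquad\operatorname{Var}\sum_{i\ne j}\sigma_i\sigma_jk(x_i,x_j)=O(N^3). \tag{9}$$
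By Eq. (6), the first variance equals $-\frac12\iint c_{aa}\,(\varphi(x)-\varphi(y))^2$, which is $O(1)$ by (S2). In the second, terms with a repeated index involve at most three vortices and are $O(N^3)$. A term with four distinct indices survives subtraction of the squared mean only if it contains a connected function. It then has at most three factors, each of total mass $O(N)$.

### D. Vortex currents

We use the symmetrization familiar from weak solutions of the Euler equation [14] and from Coulomb gas Ward identities [9,15]. Put $D_X=X(x)\cdot\nabla_x+X(y)\cdot\nabla_y$ and $W_X=D_XG$. Equation (3) gives $F_X=F_2+F_1+F_0$, where
$$F_2=\frac\kappa2\sum_{i\neq j}\sigma_i\sigma_jW_X(x_i,x_j),\quad F_1=\frac\kappa2\sum_i(X\cdot\nabla R)(x_i),\quad F_0=\sum_i\sigma_i(X^*\cdot\hat\gamma)(x_i). \tag{10}$$

In isothermal coordinates $ds^2=h|dz|^2$, we have $G=-(2\pi)^{-1}\log|z-z'|+H(z,z')$ with $H$ smooth, and $R=H(z,z)+(4\pi)^{-1}\log h$. Write $X=X^1+iX^2$ and $\theta=\arg(z'-z)$. Then
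$$D_X\log(z'-z)=\int_0^1\big(\partial_zX+e^{-2i\theta}\partial_{\bar z}X\big)\big(z+s(z'-z)\big)\,ds. \tag{11}$$
Hence $W_X$ is regular, and applying $D_Y$ for any smooth $Y$ preserves regularity. Using $\nabla\cdot X=2\operatorname{Re}\partial_zX+X\cdot\nabla\log h$, we find
$$W_X\big|_{r=0}=X\cdot\nabla R-\frac{\nabla\cdot X}{4\pi}-\frac1{2\pi}\operatorname{Re}\big(e^{-2i\theta}\partial_{\bar z}X\big). \tag{12}$$
With $c=\sum_{a,b}ab\,c_{ab}$, Eq. (8) yields
$$\frac\kappa2\iint W_X\,c+\frac\kappa2\int\rho\,X\cdot\nabla R=\eta\int\rho\,\nabla\cdot X+O(N^{1/2}). \tag{13}$$
Thus the correlation hole cancels the Robin force, as found formally for the chiral fluid in Ref. [9].

By (S1) and Eq. (9), replacing $\hat\gamma$ by $\gamma$ in $\langle F_0\rangle$ costs $O(1)$. The uncorrelated parts of Eq. (10) then sum to $\int\sigma X^*\cdot u$. Integrating Eq. (13) by parts, we obtain
$$\boxed{\langle\hat J_c\rangle=\sigma u-\eta\nabla^*\rho+O(N^{1/2})} \tag{14}$$
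for every screened ensemble.

If $c_{+-}=0$, each species feels only the mean field of the other. The same calculation with $c_{aa}$ then gives the current of species $a$ as $\rho_au-a\eta\nabla^*\rho_a+O(N^{1/2})$. Summing over $a$,
$$\boxed{\langle\hat J_n\rangle=\rho u-\eta\nabla^*\sigma+O(N^{1/2}).} \tag{15}$$
Without this independence we still have $\langle\hat J_n\rangle=\rho u+O(N^{3/2})$, because $\iint|B||c_{ab}|=O(N^{3/2})$.

This establishes Eq. (1) on every closed orientable surface. Some condition on correlations is necessary. For independently placed vortices, $c_{aa}=-\rho_a(x)\rho_a(y)/N_a$, and the correction to the current of species $a$ is
$$a\kappa\rho_a\Big(\tfrac12\nabla^*R-N_a^{-1}\!\int B(\cdot,y)\rho_a(y)\,dy\Big).$$
The Robin force then remains, and the local gradient term is absent.

## IV. Dynamical equations of vortex fluids on closed surfaces

We now differentiate $F_X$ along the point-vortex motion and then average. Write $S=S_u$ and $S_X\!:\!S=S_X^{\alpha\beta}S_{\alpha\beta}$. We show that every screened ensemble obeys
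$$\langle\dot F_X\rangle=\partial_t^E\!\int X^*\cdot(\sigma u-\eta\nabla^*\rho)+\eta\int\rho\,S_X\!:\!S+O(N^{3/2}\log N). \tag{16}$$
The second term is absent from the Euler closure. In the derivation, $\simeq$ means equality up to $O(N^{3/2}\log N)$, and $W=W_X$.

### A. Averaging the microscopic equation

Since $W$ is symmetric,
$$\dot F_2=\kappa\sum_{i\ne j}\sigma_i\sigma_j\,v_i\cdot\nabla_xW(x_i,x_j),\qquad|\nabla_xW|\le C/d.$$
We split $v_i$ into the harmonic flow, the Robin term, the field of vortex $j$, and the field of all other vortices. The last part involves the kernel $B(x,z)\cdot\nabla_xW(x,y)$ and the charge-weighted triple density
$$\sigma(z)\big[\sigma(x)\sigma(y)+c(x,y)\big]+\sigma(y)c(x,z)+\sigma(x)c(y,z)+c_3(x,y,z), \tag{17}$$
where $c_3$ is the connected part. Each term is absolutely integrable against that kernel. We collect the contributions in four groups.

*(i) Advection.* The harmonic part of $\dot F_2$ is a sum of coefficients $\hat\gamma_m$ times pair sums with bounded kernels $D_{\alpha_m}W$. By Eq. (9), replacing $\hat\gamma$ by $\gamma$ costs $O(N^{3/2})$. Together with the first term of Eq. (17), this gives
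$$\frac\kappa2\iint(\sigma\sigma+c)\,D_uW\simeq\frac\kappa2\iint\sigma\sigma\,D_uW-\frac\kappa2\int\rho\,[D_uW].$$
At $r=0$, Eq. (11) gives $D_u\theta=\operatorname{Im}(\partial_zu+e^{-2i\theta}\partial_{\bar z}u)$ and $D_ur=0$. Differentiating Eq. (12) and averaging over $\theta$, we obtain
$$[D_uW]=u\cdot\nabla\Big(X\cdot\nabla R-\frac{\nabla\cdot X}{4\pi}\Big)-\frac1{4\pi}S_X\!:\!S. \tag{18}$$
Here we used $S_X\!:\!S=2\operatorname{Re}\big(\partial_{\bar z}X\,\overline{\partial_{\bar z}u}\big)$.

*(ii) The term $\sigma(y)c(x,z)$ and the Robin term.* Define
$$\Phi(x)=\int W(x,y)\sigma(y)\,dy=X\cdot\nabla\!\int G\sigma-\int G\,\nabla\cdot(\sigma X).$$
By elliptic regularity, $\Phi$ and its derivatives are $O(N)$. Put $Y=-\nabla^*\Phi$, so that $Y^*=\nabla\Phi$.

The term $\sigma(y)c(x,z)$ contributes $\frac{\kappa^2}2\iint W_Yc$. The Robin term contributes $\frac{\kappa^2}2\int\rho\,Y\cdot\nabla R$, plus a correlated part bounded by $C\sum_{a,b}\iint|c_{ab}|/d=O(N^{3/2})$. Since $\nabla\cdot Y=0$, Eq. (13) shows that the sum is $O(N^{3/2})$.

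*(iii) The term $c_3$.* In normal coordinates centered at $x$,
$$B(x,z)=B_0(z)+O(1),\qquad\nabla_xW(x,y)=w_0(y)+O(1),$$
where $B_0$ and $w_0$ are homogeneous of degree $-1$. The field $B_0$ is rotation covariant, while $w_0$ is the gradient of the $e^{-2i\theta}$ term of Eq. (12), up to sign. Their product therefore changes sign when $y$ and $z$ are both turned by a right angle. By (S3), its contribution is bounded by
$$CN^{5/2}\iint\frac{d^2y\,d^2z}{|y||z|\,\big(1+\sqrt N(|y|+|z|)\big)^{\nu}}=O(N^{3/2}).$$
The remainders are $O(1/|y|+1/|z|)$ and contribute $O(N^{3/2})$ by (S2).

*(iv) The term $\sigma(x)c(y,z)$ and the field of vortex $j$.* These two cancel. Define
$$\Psi(y,z)=\int W(x,y)\,B(x,z)\cdot\nabla\sigma(x)\,dx.$$
The field $B$ is divergence free, and its normal component on small circles about its pole is bounded. Integration by parts in $x$ therefore turns the first contribution into $-\kappa^2\iint c\,\Psi$. Since $W$ is bounded, the log-Lipschitz estimate for the Biot–Savart kernel gives
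$$|\Psi(y,z)-\Psi(y,y)|\le CN\,d\,(1+|\log d|),\qquad d=d(y,z).$$
By Eq. (6) and (S2), the first contribution is $\simeq\kappa^2\int\rho(y)\Psi(y,y)\,dy$.

The second contribution is $\kappa^2\langle\sum_{i\neq j}\sigma_iE(x_i,x_j)\rangle$, with
$$E(x,y)=B(x,y)\cdot\nabla_xW(x,y)=B_0(y)\cdot w_0(y)+O(1/d).$$
The leading term is $O(d^{-2})$. It is odd under a quarter turn and even under a half turn, so $E(x,y)-E(y,x)=O(1/d)$.

Consider first the pairs with $d<1/N$. Opposite-sign pairs enter through this difference and contribute $O(N)$. Like-sign pairs contribute $O(N^{3/2})$ by (S4).

For $d\geq1/N$, the weighted pair density is $\sigma(x)\rho(y)+\sum_{a,b}a\,c_{ab}$. By (S2) and (S3), its connected part contributes $O(N^{3/2}\log N)$. In the product part we integrate by parts in $x$. The boundary circle and the omitted disc each contribute $O(N)$, which leaves $-\kappa^2\int\rho(y)\Psi(y,y)\,dy$. This cancels the first contribution.

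Hence only group (i) survives in $\langle\dot F_2\rangle$. Next, the estimate following Eq. (15) gives
$$\langle\dot F_1\rangle\simeq\frac\kappa2\int\rho\,u\cdot\nabla(X\cdot\nabla R),$$
which cancels the Robin term arising from Eq. (18).

It remains to treat $F_0=\sum_m\hat\gamma_mL_m$, where $L_m=\sum_i\sigma_i\varphi_m(x_i)$ and $\varphi_m=X^*\cdot\alpha_m$. We have $\dot{\hat\gamma}_m=-\kappa F_{\alpha_m}$ and $\dot L_m=F_{Y_m}$, with $Y_m=-\nabla^*\varphi_m$. By Eq. (9) and (S1), the standard deviations of $\hat\gamma_m$ and $L_m$ are $O(1)$, and those of $F_{\alpha_m}$ and $F_{Y_m}$ are $O(N^{3/2})$. The averages of the products therefore factorize up to $O(N^{3/2})$. Both $\alpha_m$ and $Y_m$ are divergence free, so Eq. (14) gives
$$\langle\dot F_0\rangle\simeq\sum_m\Big(\gamma_m\int\sigma u\cdot\nabla\varphi_m+\kappa\int\sigma u^*\cdot\alpha_m\int\sigma\varphi_m\Big).$$

This expression and $\frac\kappa2\iint\sigma\sigma D_uW$ add up to the $\partial_t^E$ derivative of
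$$\frac\kappa2\iint\sigma\sigma W+\sum_m\gamma_m\int\sigma\varphi_m=\int\sigma X^*\cdot u.$$
The remaining terms from Eq. (18) are $\eta\int\rho\,u\cdot\nabla(\nabla\cdot X)$ and $\eta\int\rho\,S_X\!:\!S$. The first equals $\partial_t^E\int X^*\cdot(-\eta\nabla^*\rho)$. This proves Eq. (16).

### B. Covariant form

From now on $\tau$ is evaluated on $u$. Introduce the convective flux
$$C^{\alpha\beta}=\sigma u^\alpha u^\beta-\eta\big(u^\alpha\nabla^{*\beta}\rho+u^\beta\nabla^{*\alpha}\rho\big).$$
Equation (5) and the identity $u^\alpha\nabla^{*\beta}\rho-u^\beta\nabla^{*\alpha}\rho=-\epsilon^{\alpha\beta}u\cdot\nabla\rho$ give
$$\partial^E_tJ_c^\alpha+\nabla_\beta C^{\alpha\beta}+\sigma\nabla^\alpha p=\kappa\bar\sigma\sigma u^{*\alpha}-2\eta\,(\nabla^*\rho)\cdot\nabla u^\alpha.$$
For divergence-free $u$ we have $\tau^{\alpha\beta}+\eta\omega g^{\alpha\beta}=-2\eta\epsilon^{\beta\gamma}\nabla_\gamma u^\alpha$ and $\epsilon^{\beta\gamma}\nabla_\beta\nabla_\gamma u^\alpha=Ku^{*\alpha}$. Hence
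$$\nabla_\beta\big(\rho\tau^{\alpha\beta}+\eta\rho\omega g^{\alpha\beta}\big)=2\eta\,(\nabla^*\rho)\cdot\nabla u^\alpha-2\eta K\rho u^{*\alpha}.$$
The extra term in Eq. (16) equals $\frac12\int X^*_\alpha\nabla_\beta(\rho\tau^{\alpha\beta})$. Combining these relations, we arrive at
$$\boxed{\langle\partial_t\hat J_c^\alpha\rangle+\nabla_\beta\Big(C^{\alpha\beta}+\eta\rho\omega g^{\alpha\beta}+\tfrac12\rho\tau^{\alpha\beta}\Big)+\sigma\nabla^\alpha p=(\kappa\bar\sigma\sigma-2\eta K\rho)\,u^{*\alpha}+O(N^{3/2}\log N).} \tag{19}$$

The Euler closure predicts the same equation with $\frac12$ replaced by $1$. The comparison is most direct for a chiral fluid with $\rho/N$ bounded below. There $J_c=\rho v$ and $C^{\alpha\beta}=\rho v^\alpha v^\beta+O(N)$. Apart from the background terms, Eqs. (2) and (19) then agree term by term at orders $N^3$ and $N^2$, except for the factor $\frac12$. In particular, the leading curvature anomaly is confirmed at every genus. The gradient terms of order $N$ in Eq. (2) lie below our error.

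For the binary fluid, the charge current is the natural variable, since it alone drives the superfluid in Eq. (4). The momentum flux of the number current contains $\langle\sum_i|v_i|^2\rangle$. For independent species this diverges logarithmically, because a dipole of size $r$ moves at speed $\kappa/2\pi r$. We do not derive a separate equation for $\partial_t\hat J_n$.

The origin of the correction is visible in Eq. (18): strain distorts the correlation hole around each vortex. By Eq. (4), it adds the divergence-free part of $\nabla\cdot(2\mu S)$ to $\langle\partial_t^2\hat u\rangle$, with
$$\mu=\frac{\kappa\eta\rho}{2}=\frac{\kappa^2\rho}{16\pi}. \tag{20}$$
This is Tkachenko's shear modulus of a vortex lattice [16]. High-frequency elasticity is also known in the uniform logarithmic plasma [17] and in quantum Hall liquids [18]. Here it arises without crystalline order, for both signs of circulation and for nonuniform flows on any surface, and it is as large as the odd viscous term.

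## V. Vortex flows on surfaces of non-constant curvature

In this section the system is neutral, $\bar\sigma=0$.

### A. Conserved quantities

Let $X$ be a Killing field, that is, $\nabla\cdot X=0$ and $S_X=0$. Invariance of $G$ under isometries gives $W_X=0$ and $X\cdot\nabla R=0$. The product of a Killing field with a harmonic field is constant, so $F_0\propto\sum_i\sigma_i=0$. Hence $U_X$ is exactly conserved. This extends the conservation of angular momentum on the sphere to every continuous isometry. The correction in Eq. (16) respects this law, because it vanishes when $S_X=0$.

### B. Stationary vortex flows

By Eq. (5), a solution of the Euler closure is stationary exactly when $u$ is a steady Euler flow and $u\cdot\nabla\rho=0$. Such solutions exist on every closed surface. If $-\Delta\psi=\lambda\psi$ and $\rho$ is a constant larger than $|\sigma|$, then
$$u=\nabla^*\psi,\qquad\sigma=\frac{\lambda\psi}{\kappa},\qquad v=\Big(1-\frac{\lambda}{8\pi\rho}\Big)u \tag{21}$$
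is stationary, because $\sigma u^*$ is a gradient. For $\mathsf g\ge1$, any harmonic flow with $\sigma=0$ and constant $\rho$ is also stationary, and we assign it $\lambda=0$. All of these solve Eq. (2), with no restriction on the curvature.

The microscopic dynamics is more selective. Take any smooth stationary solution with $|\sigma|<\rho$, and scale $\rho$, $\sigma$ and $u$ in proportion to $N$. By Eq. (7), a screened ensemble realizes it with error $O(1/N)$, which changes the closure term in Eq. (16) by only $O(N)$. For divergence-free $X$, Eqs. (4), (14) and (16) give
$$\langle\dot U_X\rangle=O(N^{1/2}),\qquad\langle\ddot U_X\rangle=-\kappa\eta\int\rho\,S_X\!:\!S+O(N^{3/2}\log N). \tag{22}$$
For $X=u/N$, the main term is $-(\kappa\eta/N)\int\rho\,S\!:\!S$. It is negative and of order $N^2$ unless $S=0$. We conclude that *the mean acceleration vanishes at order $N^2$ for every divergence-free $X$ if and only if $u$ is a Killing field*. For $\mathsf g\geq2$ the isometry group is finite, so no nonzero flow has this property.

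For the flows with constant $\rho$ above, the Bochner identity $2\int S\!:\!S=\int(\omega^2-2K|u|^2)$ gives, with $X=u/N$,
$$\frac{\langle\ddot U_X\rangle}{\langle U_X\rangle}=-\frac{\kappa^2\rho}{16\pi}\big(\lambda-2\bar K\big)+O(N^{1/2}\log N),\qquad\bar K=\frac{\int K|u|^2}{\int|u|^2}. \tag{23}$$
On a round sphere, $\lambda-2\bar K=(l-1)(l+2)K$ for harmonics of degree $l$, so only $l=1$ is unaffected. On a hyperbolic surface, a persistent current around a handle has $\lambda-2\bar K=2|K|$, and its deceleration is due entirely to curvature.

The surviving flows can be written explicitly. Killing fields are steady Euler flows [19]. Where such a field does not vanish, one can choose local coordinates in which $ds^2=d\xi^2+f(\xi)^2d\phi^2$ and $u=\Omega\,\partial_\phi$. Then $\omega=2\Omega f'$, $K=-f''/f$ and $\nabla^*\omega=2Ku$. For any invariant density $\rho(\xi)>|\sigma|$, Eq. (1) gives
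$$\boxed{\sigma=\frac{2\Omega}{\kappa}f'(\xi),\qquad v=\Omega\Big(1-\frac{K(\xi)}{4\pi\rho(\xi)}\Big)\partial_\phi.} \tag{24}$$
Thus the relative slip between the vortex fluid and the superfluid measures the local Gaussian curvature.

On a round sphere with constant $\rho$ and polar angle $\theta$, the limit $\Omega\to4\pi\eta\rho$ gives $\sigma=\rho\cos\theta$ and $v=\eta(4\pi\rho-K)\partial_\phi$. This is the solution of Ref. [10]. On a ring torus with radii $R_0>b$ and poloidal angle $\vartheta=\xi/b$, we have $f=R_0+b\cos\vartheta$ and
$$\sigma=-\frac{2\Omega}{\kappa}\sin\vartheta,\qquad v=\Omega\Big(1-\frac{\cos\vartheta}{4\pi\rho\,b\,(R_0+b\cos\vartheta)}\Big)\partial_\phi.$$
The vortices lag behind the superfluid on the outer side of the torus and run ahead of it on the inner side.

## VI. Conclusion

We have derived the currents of a vortex fluid, and the rate of change of its charge current, from point-vortex dynamics on closed surfaces of arbitrary genus and curvature. For screened ensembles, the anomalous currents and the leading curvature anomaly agree with minimal coupling. The dynamical equation differs from it by an elastic term that cancels half of the odd viscous stress. Among the stationary flows of the earlier theory, this term selects the Killing flows, which Eq. (24) gives for non-constant curvature.

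Equation (19) is an instantaneous law. It also shows that Eq. (1) cannot in general persist under strain, because the correlations become anisotropic. A closed theory for long times must follow this anisotropy and its relaxation. That problem, and the effect of tight dipoles on the number current, remain open.

## References

[1] A. M. Turner, V. Vitelli, and D. R. Nelson, Rev. Mod. Phys. **82**, 1301 (2010).

[2] R. A. Carollo *et al.*, Nature **606**, 281 (2022).

[3] N.-E. Guenther, P. Massignan, and A. L. Fetter, arXiv:1911.11794.

[4] B. Gustafsson, J. Nonlinear Sci. **32**, 62 (2022).

[5] C. Grotta-Ragazzo, B. Gustafsson, and J. Koiller, arXiv:2309.12582.

[6] G. M. Joshi and R. Samanta, arXiv:2604.25682; Aswathy K. R. and R. Samanta, arXiv:2604.07373.

[7] P. Wiegmann and A. G. Abanov, Phys. Rev. Lett. **113**, 034501 (2014).

[8] X. Yu and A. S. Bradley, Phys. Rev. Lett. **119**, 185301 (2017).

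[9] A. Bogatskiy, *Vortex flows on closed surfaces*, arXiv:1903.07607.

[10] Y. Xiong and X. Yu, *Hydrodynamics of quantum vortices on a closed surface*, arXiv:2305.05373.

[11] R. J. Berman, arXiv:0811.3341.

[12] X. Dai, K. Liu, and X. Ma, J. Differential Geom. **72**, 1 (2006).

[13] X. Ma and G. Marinescu, *Holomorphic Morse Inequalities and Bergman Kernels* (Birkhäuser, 2007); see also arXiv:1203.4201.

[14] S. Schochet, Commun. Partial Differ. Equ. **20**, 1077 (1995).

[15] A. Zabrodin and P. Wiegmann, J. Phys. A **39**, 8933 (2006).

[16] V. K. Tkachenko, Sov. Phys. JETP **23**, 1049 (1966); E. B. Sonin, arXiv:1311.1781.

[17] S. A. Khrapak, B. Klumov, and A. G. Khrapak, arXiv:1606.01842.

[18] I. V. Tokatly and G. Vignale, arXiv:cond-mat/0607705.

[19] Y. Shimizu, arXiv:1810.09523.
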